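\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[A short proof of a quantitative log-Sobolev inequality]{A short proof of the quantitative log-Sobolev inequality of Indrei and Marcon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one page proof of the dimension-free stability theorem of Indrei and Marcon for the Gaussian log-Sobolev inequality, with the sharp exponent and an explicit constant. The idea is to apply the log-Sobolev inequality after one rotation of $\R^n\times\R^n$, and then to use Bessel's inequality. The argument involves no transport map, no flow, and no computation with second derivatives. It also yields the accompanying bounds on the entropy.
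\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Gaussian log-Sobolev inequality \cite{Gro} bounds entropy by Fisher information with a constant that does not depend on the dimension. Its extremals correspond to the translates of the Gaussian measure \cite{Car}, and the stability problem asks whether a measure that is nearly extremal must be close to such a translate. In the Wasserstein metric the answer is negative in general \cite{ELS}, so some hypothesis is needed; see \cite{BDS} for a survey.

Indrei and Marcon \cite{IM} obtained a dimension-free estimate with the sharp exponent for densities whose logarithm satisfies two-sided Hessian bounds. Their proof starts from Cordero-Erausquin's transport argument \cite{Co}. It uses the Brenier map, the Monge-Amp\`ere equation, and Caffarelli's contraction theorem in the form given by Kolesnikov \cite{Kol}. For sufficiently regular densities the contraction theorem can be replaced by an identity from \cite[\S 5]{Kol}, which requires differentiating the Monge-Amp\`ere equation twice. There are also related estimates based on stochastic calculus \cite{Mik}.

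The simplest earlier proof that we know is due to Fathi, Indrei, and Ledoux \cite{FIL}, who showed that a Poincar\'e inequality is a sufficient hypothesis. They propagate this inequality along the Ornstein-Uhlenbeck flow, differentiate the Fisher information by means of the $\Gamma_2$ formula, solve the resulting differential inequality, and integrate in time using de Bruijn's identity. Talagrand's inequality then gives the Wasserstein estimate.

The proof below also ends with Talagrand's inequality, but it needs none of the four preceding steps. Instead, it takes the log-Sobolev inequality itself as an input and applies the Poincar\'e inequality once, for the given measure, to an explicit vector field. This field is a Gaussian average, so its smoothness is automatic. The individual steps have antecedents in \cite{Car, Cou, JB, KO}, which are described in Remark \ref{credit}. Our contribution is the short proof obtained by putting them together.

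\subsection{Main result}
Let $d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}dx$. For a positive, locally Lipschitz function $f$ on $\R^n$ with finite mass $m=\int f\,d\gamma$, the \textit{entropy}, the \textit{Fisher information}, and the \textit{deficit} are
\[
\Ent(f)=\int f\log f\,d\gamma-m\log m,\qquad I(f)=\int\frac{|\nabla f|^2}{f}\,d\gamma,
\]
\[
\delta(f)=\tfrac12 I(f)-\Ent(f),
\]
with $\delta(f)=\infty$ if $I(f)=\infty$. If $\mu=\frac1m\int xf\,d\gamma$ is the barycenter of $f$, we set
\[
\hat f(x)=f(x+\mu)\,e^{-(\langle\mu,x\rangle+|\mu|^2/2+\log m)}.
\]
Thus $\hat f\,d\gamma$ is the probability measure $(f/m)\,d\gamma$ translated to have barycenter zero. For $\epsilon,M>0$, the family studied in \cite{IM} is
\[
\mathcal F(\epsilon,M)=\bigl\{e^{-h}:\ (-1+\epsilon)\,Id\le D^2h\le M\,Id\bigr\}.
\]
We prove \cite[Theorem 1.1]{IM} in the following form.\footnote{The statement in the arXiv version of \cite{IM} prints $f(\cdot)$ in place of $f(\cdot+\mu)$, while the proof there concerns $\hat f$ as defined here. The shift is needed to obtain a probability measure: without it, $f=e^{\langle a,x\rangle-|a|^2/2}$ would give a measure of mass $e^{-|a|^2}$.}

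\begin{thm}\label{main}
Every $f\in\mathcal F(\epsilon,M)$ satisfies
\begin{equation}\label{maineq}
W_2(\hat f\,d\gamma,d\gamma)\le I(\hat f)^{\frac12}\le 2\sqrt{1+1/\epsilon}\ \delta(f/m)^{\frac12},
\end{equation}
where $W_2$ is the quadratic Wasserstein distance.
\end{thm}

In particular, when $f$ has unit mass and zero barycenter, the deficit controls $W_2^2(f\,d\gamma,d\gamma)$. The constant depends on neither $n$ nor $M$. In fact, the same proof works under the hypothesis of \cite{FIL}, where the next statement was first obtained (with a better constant; see Remark \ref{best}).

\begin{thm}\label{general}
Let $f$ be positive and locally Lipschitz, with unit mass and $I(f)<\infty$. Suppose that, for some $\epsilon>0$, the measure $d\nu=f\,d\gamma$ satisfies
\begin{equation}\label{poincare}
\epsilon\int\Bigl|u-\int u\,d\nu\Bigr|^2d\nu\le\int|\nabla u|^2\,d\nu
\quad\text{for all smooth }u\in L^2(\nu).
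\end{equation}
Then \eqref{maineq} holds.
\end{thm}

The three classical inequalities that we use are stated in \S\ref{S2}. Both theorems are proved in \S\ref{S3}, which ends with a discussion of sharpness. In \S\ref{S4} we read off the bounds on the entropy.

\section{Preliminaries}\label{S2}

We begin with the inequalities of Gross \cite{Gro} and Talagrand \cite{Tal}; see also \cite{BGL}.

\begin{thm}[log-Sobolev and Talagrand]\label{classical}
If $f\in L^1(d\gamma)$ is positive and locally Lipschitz, then $\Ent(f)\le\frac12I(f)$. If moreover $f$ has unit mass, then $W_2^2(f\,d\gamma,d\gamma)\le2\Ent(f)$.
\end{thm}

The third inequality is due to Brascamp and Lieb \cite[Theorem 4.1]{BL}. For potentials that are not $C^2$, it follows by linearization from \cite[Proposition 3.1]{BoL}.

\begin{thm}[Poincar\'e]\label{BLthm}
If $d\nu=e^{-\psi}dx$ is a probability measure on $\R^n$ and $\psi-\frac{\epsilon}{2}|x|^2$ is convex, then $\nu$ satisfies \eqref{poincare}.
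\end{thm}

Finally, we recall how to differentiate a Gaussian average. Let $Z$ be a random vector with law $\gamma$. For a scalar or vector valued function $k$, put
\[
Pk(x)=\E\,k\Bigl(\frac{x+Z}{\sqrt2}\Bigr)=e^{-|x|^2/2}\int k\bigl(y/\sqrt2\bigr)\,e^{\langle x,y\rangle}\,d\gamma(y).
\]
Suppose that $P|k|<\infty$ almost everywhere. The last integral is a Laplace transform, and its set of absolute convergence is convex, hence all of $\R^n$. Therefore $Pk$ is smooth, and differentiation under the integral sign gives
\begin{equation}\label{deriv}
\partial_jPk(x)=\E\Bigl[Z_j\,k\Bigl(\frac{x+Z}{\sqrt2}\Bigr)\Bigr].
\end{equation}
This applies to every $k\in L^1(d\gamma)$, since $\int P|k|\,d\gamma=\int|k|\,d\gamma$. If such a $k$ is locally Lipschitz with $|\nabla k|\in L^1(d\gamma)$, Gaussian integration by parts turns \eqref{deriv} into the familiar rule $\sqrt2\,\nabla Pk=P(\nabla k)$.

\section{Proofs}\label{S3}

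\subsection{Bounded Hessian case}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing $f$ by $m$, we may assume that $d\nu=f\,d\gamma$ is a probability measure. Set $\rho=\nabla\log f$. By the Hessian bounds, $\nu$ has Gaussian tails and $\rho$ is Lipschitz, so $I(f)=\int|\rho|^2d\nu$ is finite. In particular $|\nabla f|\in L^1(d\gamma)$, and integration by parts gives $\int\rho\,d\nu=\int\nabla f\,d\gamma=\mu$.

\smallskip
\noindent\textit{Step 1: Rotation.}
Let $X$ have law $\nu$ and be independent of $Z$, and put
\[
U=\frac{X+Z}{\sqrt2},\qquad V=\frac{X-Z}{\sqrt2}.
\]
Since $\gamma\otimes\gamma$ is invariant under orthogonal maps, $(U,V)$ has density $F_u(v)=f\bigl(\frac{u+v}{\sqrt2}\bigr)$ with respect to $d\gamma(u)\,d\gamma(v)$. Hence $U$ has law $Pf\,d\gamma$, and
\[
\E[\rho(X)\mid U]=w(U),\qquad\text{where}\quad w=\frac{P(\nabla f)}{Pf}=\sqrt2\,\nabla\log Pf.
\]
The mass of $F_u$ is $Pf(u)$, so the first equality below is immediate from the definition of entropy. Applying the log-Sobolev inequality to each $F_u$ and to $Pf$, we get
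\begin{align*}
\Ent(f)&=\int\Ent(F_u)\,d\gamma(u)+\Ent(Pf)\\
&\le\frac12\int I(F_u)\,d\gamma(u)+\frac12I(Pf)=\frac14\,\E|\rho(X)|^2+\frac14\,\E|w(U)|^2.
\end{align*}
Subtract this from $\frac12I(f)=\frac12\E|\rho(X)|^2$. Conditional expectation is an orthogonal projection, so
\begin{equation}\label{step1}
4\delta(f)\ge\E|\rho(X)|^2-\E|w(U)|^2=\E|\rho(X)-w(U)|^2.
\end{equation}

\smallskip
\noindent\textit{Step 2: Bessel's inequality.}
Let $G=Pw$, so that $G(X)=\E[w(U)\mid X]$. Since $\int P(|w|^2)\,d\nu=\E|w(U)|^2<\infty$ and $f>0$, we have $G\in L^2(\nu)$, and \eqref{deriv} applies to $w$. For fixed $x$, it shows that the coefficients of
\[
z\longmapsto\rho(x)-w\Bigl(\frac{x+z}{\sqrt2}\Bigr)
\]
along the orthonormal system $1,z_1,\dots,z_n$ of $L^2(d\gamma)$ are
\[
\rho(x)-G(x),\ -\partial_1G(x),\ \dots,\ -\partial_nG(x).
\]
We apply Bessel's inequality and integrate in $x$ with respect to $\nu$:
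\begin{equation}\label{step2}
\E|\rho(X)-w(U)|^2\ge\int\Bigl(|\rho-G|^2+\sum_{j=1}^n|\partial_jG|^2\Bigr)d\nu.
\end{equation}

\smallskip
\noindent\textit{Step 3: Poincar\'e's inequality.}
The mean of $G$ is $\int G\,d\nu=\E\,w(U)=\E\,\rho(X)=\mu$. By Theorem \ref{BLthm}, we may apply \eqref{poincare} to each component of $G$. Then \eqref{step2} gives
\begin{equation}\label{step3}
\begin{split}
\E|\rho(X)-w(U)|^2&\ge\int\bigl(|\rho-G|^2+\epsilon\,|G-\mu|^2\bigr)\,d\nu\\
&\ge\frac{\epsilon}{1+\epsilon}\int|\rho-\mu|^2\,d\nu,
\end{split}
\end{equation}
because $|a+b|^2\le(1+1/\epsilon)(|a|^2+\epsilon|b|^2)$. The last integral equals $I(\hat f)$, since $\hat f\,d\gamma$ is the law of $X-\mu$ and $\nabla\log\hat f(x)=\rho(x+\mu)-\mu$. By Theorem \ref{classical}, \eqref{step3}, and \eqref{step1},
\[
W_2^2(\hat f\,d\gamma,d\gamma)\le2\Ent(\hat f)\le I(\hat f)\le4(1+1/\epsilon)\,\delta(f).\qedhere
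\]
\end{proof}

\begin{rem}\label{credit}
The use of a rotation of $\R^n\times\R^n$ to study the deficit goes back to Carlen \cite{Car}. Inequality \eqref{step1} is essentially known. It follows from Courtade's inequality \cite[Theorem 1]{Cou} with one Gaussian summand, and also from the martingale formula for the deficit in \cite{ELS}.

Combining $L^2$ projections of $\nabla\log f$ with a Poincar\'e inequality is the method of Johnson and Barron \cite{JB} for the central limit theorem. A conditional Bessel inequality is used in that setting in the recent preprint \cite{CLT}. The pointwise inequality behind \eqref{step2} is the reverse Poincar\'e inequality for the Gaussian kernel \cite[\S4.7]{BGL}. Taken together, Steps 2 and 3 amount to a direct proof that the squared maximal correlation of $X$ and $X+Z$ is at most $1/(1+\epsilon)$. This bound appears in Klartag and Ordentlich \cite[Theorem 1.1]{KO}. None of these results is assumed in the proof above.
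\end{rem}

\begin{rem}
The field $G$ plays the role of the displacement $x-T(x)$ of the Brenier map in \cite{IM}. There, the deficit is bounded below by a function of $DT-Id$ that grows only linearly, and the contraction theorem is used to pass to a quadratic bound. Bessel's inequality is quadratic from the start, which explains why $M$ does not enter the constant.
\end{rem}

\subsection{Poincar\'e case}

\begin{proof}[Proof of Theorem \ref{general}]
Since $I(f)<\infty$, Theorem \ref{classical} shows that $\nu$ has a finite second moment, and the Cauchy-Schwarz inequality gives $|\nabla f|\in L^1(d\gamma)$. Thus $\mu$ is defined and equals $\int\rho\,d\nu$. Steps 1--3 now apply unchanged, with \eqref{poincare} supplied by the hypothesis.
\end{proof}

\begin{rem}
By Theorem \ref{BLthm}, this covers every $f=e^{-h}$ with unit mass, finite deficit, and $D^2h\ge(-1+\epsilon)\,Id$. It therefore contains the $L^r$ result \cite[Theorem 1.3]{IM}, with exponent $\frac12$ and no dependence on the dimension.
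\end{rem}

\subsection{Sharpness}
As observed in \cite{IM}, Gaussian measures show that the exponent is optimal. For $\lambda>0$, let $f_\lambda=\lambda^{n/2}e^{-(\lambda-1)|x|^2/2}$. Then $f_\lambda\,d\gamma$ is the centered Gaussian measure with covariance $\lambda^{-1}Id$, and
\[
\delta(f_\lambda)=\frac n2(\lambda-1-\log\lambda),\qquad
W_2^2(f_\lambda\,d\gamma,d\gamma)=n\bigl(1-\lambda^{-1/2}\bigr)^2.
\]
As $\lambda\downarrow1$, both quantities tend to $0$ and their ratio tends to $1$. If $\epsilon\le1$, then $f_\lambda\in\mathcal F(\epsilon,M)$ for $1\le\lambda\le1+M$, so no exponent larger than $\frac12$ is possible in Theorem \ref{main}.

\begin{rem}\label{best}
This remark is not needed for the theorems. It shows that Steps 2 and 3 also give the best constant if all angles of rotation are used. Let $f\in\mathcal F(\epsilon,M)$ have unit mass and zero barycenter. For $t>0$, put $c=e^{-t}$, $s=\sqrt{1-c^2}$, and $P_tk(x)=\E\,k(cx+sZ)$. Take
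\[
U=cX+sZ,\qquad w=P_t(\nabla f)/P_tf,\qquad G=P_tw.
\]
Then $\E|\rho(X)-w(U)|^2=I(f)-c^{-2}I(P_tf)$, and the coefficient of $z_j$ in Step 2 becomes $-\frac sc\,\partial_jG$. Hence \eqref{step3} holds with $\epsilon s^2/c^2$ in place of $\epsilon$, which means that
\[
I(P_tf)\le\frac{c^4}{c^2+\epsilon s^2}\,I(f).
\]
This is exactly the decay estimate obtained in \cite{FIL} from the $\Gamma_2$ formula. Insert it into de Bruijn's identity $\Ent(f)=\int_0^\infty I(P_tf)\,dt$ (see \cite{BGL}) and into the bound $W_2(f\,d\gamma,d\gamma)\le\int_0^\infty I(P_tf)^{1/2}dt$ of Otto and Villani \cite{OV}. This gives
\[
\delta(f)\ge\frac{\epsilon\,(\epsilon-1-\log\epsilon)}{2(1-\epsilon)^2}\,I(f),\qquad
W_2(f\,d\gamma,d\gamma)\le\frac{I(f)^{1/2}}{1+\sqrt\epsilon}.
\]
The first inequality is that of \cite[Theorem 1]{FIL}, and the two together yield
\[
W_2^2(f\,d\gamma,d\gamma)\le\frac{2\,(1-\epsilon^{-1/2})^2}{\epsilon-1-\log\epsilon}\,\delta(f).
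\]
Equality holds for $f_\epsilon$, which belongs to $\mathcal F(\epsilon,M)$ whenever this family is nonempty. At $\epsilon=1$ the fractions are read as limits, and optimality follows by letting $\lambda\downarrow1$ above.
\end{rem}

\section{Bounding the entropy}\label{S4}

In \cite[\S4]{IM}, bounds on the entropy are deduced from the Wasserstein estimate through the HWI inequality. Since \eqref{maineq} controls the Fisher information, as does the result of \cite{FIL}, they follow here by rearranging terms.

\begin{cor}
If $f\in\mathcal F(\epsilon,M)$ has unit mass and barycenter $\mu$, then
\[
\Ent(f)\le\Bigl(1+\frac2\epsilon\Bigr)\delta(f)+\frac12|\mu|^2.
\]
Equivalently,
\[
\Ent(f)\le\frac{2+\epsilon}{4(1+\epsilon)}\,I(f)+\frac{\epsilon}{4(1+\epsilon)}\,|\mu|^2.
\]
\end{cor}

\begin{proof}
Because $\int\rho\,d\nu=\mu$, we have $I(f)=I(\hat f)+|\mu|^2$. By Theorem \ref{main},
\[
I(f)\le4(1+1/\epsilon)\,\delta(f)+|\mu|^2.
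\]
Now use $\Ent(f)=\frac12I(f)-\delta(f)$ to eliminate either $I(f)$ or $\delta(f)$.
\end{proof}

\end{document}
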